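# A short proof of the 14/3 bound for the average character degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Yang proved that a finite group with average character degree less than $14/3$ and no chief factor $A_5$ is solvable. We give a short direct proof of a stronger statement, without the classification of finite simple groups. It rests on an elementary inequality and on the conjugation action on Sylow subgroups.

## 1. Introduction

Let $\operatorname{acd}(G)$ be the average degree of the irreducible complex characters of a finite group $G$. Write $L_2(7)=\mathrm{PSL}(2,7)$, so that $\operatorname{acd}(L_2(7))=14/3$.

Moretó and Nguyen [MN], improving on [MT] and [ILM], proved that $\operatorname{acd}(G)<16/5$ implies solvability. Aziziheris and Eivazzadeh proved that $\operatorname{acd}(G)\ge 14/3$ if $G$ has a nonabelian minimal normal subgroup other than $A_5$ (we quote their result from [MY]). Answering their question, Ma and Yang [MY] proved that $G$ is solvable if $\operatorname{acd}(G)<14/3$ and $G$ has no chief factor $A_5$. The last two results are both special cases of the following.

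**Theorem.** *If a finite group $G$ has a nonabelian chief factor not isomorphic to $A_5$, then $\operatorname{acd}(G)\ge 14/3$.*

**What is new.** The proof in [MY] assumes the Aziziheris–Eivazzadeh theorem. It then goes through the nonsolvable irreducible linear groups of degree at most 4, passes to factor sets, and estimates in five separate lemmas how an outer involution changes the average degree of projective characters. We replace this with two elementary ideas.

1. Lemma 1 is a substitute for Gallagher's theorem that applies whether or not a character extends. It removes all the computations with factor sets and outer involutions.
2. The proofs in [MT, ILM, MN] use the classification of finite simple groups to find a large extendible character. By Lemma 1, we only need a character whose degree is large compared with its multiplicity in some character of $G$. The permutation character on Sylow subgroups supplies one. Thus the Aziziheris–Eivazzadeh theorem is reproved here, not assumed.

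Two devices come from the earlier papers: choosing a minimal perfect normal subgroup $M$, and balancing $\operatorname{Irr}(G/M)$ against the characters over a large character of $M$.

**What is quoted.** We use textbook results from [I1, I2]. These include Burnside's $p^aq^b$ and transfer theorems, and Brodkey's theorem: if a Sylow $p$-subgroup $P$ of $Q$ is abelian, then $P\cap P^g=O_p(Q)$ for some $g\in Q$.

We also use two classical facts [B]. The only nontrivial finite perfect subgroup of $\mathrm{PGL}_2(\mathbb C)$ is $A_5$. The nonabelian simple groups with a faithful projective representation of degree at most 4 are $A_5$, $A_6$, $A_7$, $L_2(7)$ and $\mathrm{PSp}_4(3)$. By [At], the quasisimple groups with a faithful irreducible character of degree at most 4 are therefore $A_5$, $2.A_5$ and

$$L_2(7),\quad 2.L_2(7),\quad 2.A_6,\quad 3.A_6,\quad 2.A_7,\quad 2.\mathrm{PSp}_4(3).\tag{1}$$

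Character degrees and outer automorphism groups of these groups are taken from [At].

## 2. An inequality

Let $M\lhd G$, and put $T=\sum_{\beta\in\operatorname{Irr}(G/M)}\beta(1)$. For $\theta\in\operatorname{Irr}(M)$, let $\operatorname{Irr}(G|\theta)$ be the set of irreducible characters of $G$ over $\theta$, and define

$$v(\theta)=\frac1T\sum_{\chi\in\operatorname{Irr}(G|\theta)}\bigl(3\chi(1)-14\bigr).$$

A union of sets $\operatorname{Irr}(G|\theta)$ has average degree at least $14/3$ exactly when $\sum v(\theta)\ge0$. Here and below, **sums over characters of $M$ take one character from each $G$-orbit involved.**

Let $t=t_\theta$ be the number of $G$-conjugates of $\theta$, and let $e=e_\theta$ be the least positive multiplicity of $\theta$ in the restriction of a character of $G$. By Clifford's theorem, the least degree in $\operatorname{Irr}(G|\theta)$ is $d=d_\theta=et\,\theta(1)$.

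**Lemma 1.** *If $d\le4$, then $v(\theta)\ge 3d-14$. If $d\ge5$, then*

$$v(\theta)\ \ge\ \frac{3d-14}{e^2t}\ =\ \frac{3\theta(1)}e-\frac{14}{e^2t}\ >\ 0 .$$

*Proof.* Choose $\psi\in\operatorname{Irr}(G|\theta)$ of degree $d$, and write

$$\sum_{\beta\in\operatorname{Irr}(G/M)}\beta\psi=\sum_{\chi\in\operatorname{Irr}(G|\theta)}c_\chi\,\chi .\tag{2}$$

For $\chi\in\operatorname{Irr}(G|\theta)$ we have $\chi_M=(\chi(1)/d)\,\psi_M$, so

$$\sum_\beta\beta(1)[\beta\psi,\chi]=[(1_M)^G\psi,\chi]=[\psi_M,\chi_M]=e^2t\,\frac{\chi(1)}{d} .$$

If $[\beta\psi,\chi]\neq0$, then $\beta(1)\ge\chi(1)/d$. Hence $1\le c_\chi\le e^2t$.

Let $\Sigma$ be the sum of the degrees in $\operatorname{Irr}(G|\theta)$. Evaluating (2) at $1$ gives $Td/(e^2t)\le\Sigma\le Td$. Since all these degrees are at least $d$, we also have $Tv(\theta)\ge(3-14/d)\Sigma$. Now use the upper bound for $\Sigma$ if $d\le4$, and the lower bound if $d\ge5$. ∎

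In particular, $v(\theta)\ge3\theta(1)-14$ whenever $\theta(1)\le4$, and so $v(1_M)\ge-11$.

## 3. Characters of degree at most four

From now on, let $X/Y\not\cong A_5$ be a nonabelian chief factor of $G$. Choose $M\lhd G$ minimal subject to $M\le X$ and $M\not\le Y$. Put $R=M\cap Y$ and $Q=M/R\cong X/Y$.

Every normal subgroup of $G$ properly contained in $M$ lies in $R$. In particular, $M$ is perfect. The chief factor $Q$ is a direct product of $k$ nonabelian simple groups, permuted transitively by $G$.

**Lemma 2.** *Let $\chi\in\operatorname{Irr}(G)$ with $\chi(1)\le4$ and $M\not\le\ker\chi$. Suppose that $\chi_R$ is reducible, with irreducible constituent $\eta$. Then $\eta$ is linear and $M$-invariant, and $\chi_M$ is multiplicity-free. Moreover, either $L=M/\ker\eta$ is one of the groups (1), or $\chi(1)=4$ and $L$ is $2.A_5\times A_5$ or the central product $2.A_5\circ2.A_5$.*

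*Proof.* The perfect group $M$ acts trivially on the at most four conjugates of $\eta$. Also $\eta(1)\le2$, since $\eta(1)$ properly divides $\chi(1)$.

Suppose $\eta(1)=2$. As $\eta$ is $M$-invariant, Schur's lemma gives a homomorphism $f:M\to\mathrm{PGL}_2(\mathbb C)$ extending the one defined by $\eta$ on $R$. Thus $f(R)\ne1$ and $f(M)\cong A_5$. Let $D$ be the intersection of the $G$-conjugates of $\ker f$. Then $M/D$ is a direct product of copies of $A_5$ permuted transitively by $G$, so it is a chief factor. Since $D\le R$, we get $D=R$, contradicting $f(R)\neq1$.

So $\eta$ is linear, and $L$ is a perfect central extension of $Q$ with centre $R/\ker\eta$. It is therefore a central product of $k$ quasisimple groups. Let $\theta$ be an irreducible constituent of $\chi_M$ over $\eta$. It is a tensor product of irreducible characters of these $k$ groups. Say $j\ge1$ of them are nonprincipal, so that $\theta(1)\ge2^j$. The $G$-translates of the corresponding set of $j$ simple factors of $Q$ cover all $k$ factors, so $t_\theta\ge k/j$. Hence

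$$4\ \ge\ \chi(1)\ \ge\ [\chi_M,\theta]\cdot\frac kj\cdot2^j\ \ge\ 2k\,[\chi_M,\theta].$$

If $k\ge2$, equality holds throughout. Then $k=2$, $\chi(1)=4$, $[\chi_M,\theta]=1$, and each nonprincipal tensor factor has degree 2. As $\theta$ is faithful on $Z(L)$, the group $L$ is $2.A_5\times A_5$ if $j=1$, and $2.A_5\circ2.A_5$ if $j=2$.

If $k=1$, then $\theta$ is a faithful character of the quasisimple group $L$. Since $Q\not\cong A_5$, the group $L$ is in (1) and $\theta(1)\ge3$. Thus $\chi_M=\theta$. ∎

## 4. Counting Sylow subgroups

**Proposition 3.** $\operatorname{acd}(G/R)\ge14/3$.

*Proof.* We may assume $R=1$ and $M=Q$.

Suppose first that $Q\cong L_2(7)$, whose degrees are $1,3,3,6,7,8$. The last three characters extend to $\operatorname{Aut}(Q)=Q.2$, and hence to $G$, so they have $e=t=1$. Lemma 1 gives $\sum v(\theta)\ge-11-5-5+4+7+10=0$.

Now let $Q\not\cong L_2(7)$. By Lemma 2 with $\eta=1$, every nonprincipal $\theta\in\operatorname{Irr}(Q)$ has $d_\theta\ge5$, so $v(\theta)>0$. Since $v(1_Q)\ge-11$, it suffices to derive a contradiction from

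$$\sum_{\theta\ne1_Q}v(\theta)<11.\tag{3}$$

By Burnside's $p^aq^b$ theorem, some prime $p\ge5$ divides $|Q|$. Let $\Omega$ be the set of Sylow $p$-subgroups of $Q$, and let $n=|\Omega|>1$. Fix $P\in\Omega$, put $K=N_Q(P)$, and let $r$ be the number of $K$-orbits on $\Omega$. The group $G$ acts on $\Omega$, and its minimal normal subgroup $Q$ acts transitively, hence faithfully.

Let $\pi$ be the permutation character of $G$ on $\Omega$. A nonprincipal irreducible constituent $\theta$ of $\pi_Q$ has multiplicity $a=a_\theta\ge e_\theta$. Summing over these constituents, we have $n-1=\sum at\,\theta(1)$ and $r-1=\sum a^2t$. Since $P$ fixes no other point of $\Omega$, every $K$-orbit other than $\{P\}$ has length divisible by $p$. Hence

$$\Delta:=(n-1)-p(r-1)=\sum at\,\bigl(\theta(1)-pa\bigr)\tag{4}$$

is a nonnegative multiple of $p$. In particular, some term of (4) is nonnegative.

Consider any nonnegative term. It has $\theta(1)\ge pa\ge5e$. If $e\ge2$, Lemma 1 gives $v(\theta)\ge15-14/4>11$, contrary to (3). So $e=1$ and $11>v(\theta)\ge3\theta(1)-14/t$. It follows that

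$$\theta(1)\le8,\qquad a=1,\qquad p\in\{5,7\},\qquad\text{and } t=1\text{ if }\theta(1)\ge6 .$$

Each positive term of (4) therefore equals $\theta(1)-p$, which is less than $v(\theta)/3$. By (3), $\Delta<11/3<p$, and so $\Delta=0$.

*Case $p=7$.* Each nonnegative term has $\theta(1)\in\{7,8\}$ and $v(\theta)\ge7$, so there is exactly one such term. If $\theta(1)=8$, this term is $1$, and another term must be $-1$. That term comes from a character $\theta'$ of degree 6 with $a=t=1$. Then $v(\theta)+v(\theta')\ge10+4$, contrary to (3).

So $\theta(1)=7$, there are no other terms, and $n=8$. Thus $Q\le A_8$, where the normalizer of $P$ has order 21. Hence $|Q|=8|K|$ divides 168, and $Q\cong L_2(7)$, a contradiction.

*Case $p=5$.* As $\Delta=0$, every $K$-orbit other than $\{P\}$ has length 5. On each of them, $K$ acts as a group of affine maps of $\mathbb F_5$, with $P$ inducing the translations. By faithfulness, $P$ is abelian and $C_Q(P)$ is a 5-group, so $C_Q(P)=P$. By Brodkey's theorem, $P$ has a regular orbit on $\Omega$, so $|P|=5$. Burnside's transfer theorem gives $K\ne P$. Thus $K$ is a Frobenius group of order 10 or 20.

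The five involutions of $K$ are conjugate and invert $P$, so each fixes exactly one point in each $K$-orbit. Let $\mathcal C$ be their class in $Q$. Counting pairs consisting of an element of $\mathcal C$ and one of its fixed points gives $|\mathcal C|\,r=5n$. Since $C_Q(P)=P$, the number $|\mathcal C|$ is divisible by 5. Hence $r$ divides $n=5r-4$.

So $r\in\{2,4\}$ and $n\in\{6,16\}$. Then $|Q|=n|K|$ divides $120$ or $2^6\cdot5$. This forces $Q\cong A_5$, a contradiction. ∎

## 5. Proof of the Theorem

It suffices to show that $\operatorname{Irr}(G|\eta)$ has average degree at least $14/3$ for each $\eta\in\operatorname{Irr}(R)$. If $\eta$ extends to $G$, this average is $\eta(1)\operatorname{acd}(G/R)$ by Gallagher's theorem [I1, Corollary 6.17], and Proposition 3 applies.

So assume that $\eta$ does not extend. In particular $\eta\ne1_R$. We may also assume that some $\chi\in\operatorname{Irr}(G|\eta)$ has degree at most 4. Lemma 2 applies to every such $\chi$, and $L=M/\ker\eta$ has nontrivial centre. We must show that $\sum v(\varphi)\ge0$, where $\varphi$ ranges over $\operatorname{Irr}(M|\eta)$.

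Put $o=|\operatorname{Out}(Q)|$. We claim that $e_\varphi\le o$ for every $\varphi\in\operatorname{Irr}(M|\eta)$. Use bars for images modulo $\ker\chi$. The subgroup $M\cap\ker\chi$ lies in $R$, hence in $\ker\eta$, so $\varphi$ is a character of $\bar M$. Since $\chi_M$ is multiplicity-free, $C=C_{\bar G}(\bar M)$ is abelian. Thus $\varphi$ extends to the central product $\bar MC$.

The constituents of $\chi_R$ are linear and $M$-invariant, so $\bar M$ is a perfect central extension of $Q$. An automorphism of a perfect group that is trivial modulo the centre is trivial. Therefore $|\bar G:\bar MC|\le o$, and inducing the extension of $\varphi$ to $\bar G$ proves the claim.

Lemma 1 now gives

$$v(\varphi)\ge\frac{3\varphi(1)-14}{o}>0\qquad\text{if }\varphi(1)\ge5.\tag{5}$$

If $\varphi(1)=3$, then $v(\varphi)\ge-5$, and if $\varphi(1)=4$, then $v(\varphi)\ge-2$. Degree 2 occurs only for $L=2.A_5\times A_5$. There $d_\varphi\ge4$ by Lemma 2, so again $v(\varphi)\ge-2$.

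The table lists all degrees at most 4 in $\operatorname{Irr}(M|\eta)$ and the greatest total loss they can cause. It also lists one or two larger degrees and the gain that (5) guarantees from them. The last two rows use the degrees $1,3,3,4,5$ of $A_5$ and the faithful degrees $2,2,4,6$ of $2.A_5$.

| $L$ | degrees $\le4$ | loss $\le$ | larger degrees used | $o$ | gain $\ge$ |
|---|---|---|---|---|---|
| $2.L_2(7)$ | 4, 4 | 4 | 8 | 2 | 5 |
| $2.A_6$ | 4, 4 | 4 | 10 | 4 | 4 |
| $3.A_6$ | 3, 3 | 10 | 9, 15 | 4 | 11 |
| $2.A_7$ | 4, 4 | 4 | 20 | 2 | 23 |
| $2.\mathrm{PSp}_4(3)$ | 4, 4 | 4 | 20 | 2 | 23 |
| $2.A_5\times A_5$ | 2, 2, 4 | 6 | 30 | 8 | 19/2 |
| $2.A_5\circ2.A_5$ | 4, 4, 4, 4 | 8 | 36 | 8 | 47/4 |

In every row the gain is at least the loss, and all remaining terms are positive by (5). Hence $\sum v(\varphi)\ge0$. ∎
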